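\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\ex}{\operatorname{ex}}

\title{Balanced arc-disjoint branchings and decompositions of\\ Eulerian digraphs into spanning closed trails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bang-Jensen, Jian, Lu and Wang recently proved that every $(p+q+\max\{p,q\})$-arc-strong
digraph has $p$ out-branchings and $q$ in-branchings which are pairwise arc-disjoint. We
show that, under the same hypothesis, all the arcs can be coloured red and blue so that the
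out-branchings are red, the in-branchings are blue, and at every vertex the difference
between out-degree and in-degree is shared equally by the two colours, up to rounding. It
follows that every $3k$-arc-strong Eulerian digraph decomposes into two $k$-arc-strong
Eulerian digraphs. This halves the known bound $6k$ for Eulerian digraphs and is best
possible for $k=1$. Since both parts are Eulerian, the theorem can be iterated: every
Eulerian digraph of arc-connectivity at least $3k^{\log_23}$ decomposes into $k$ spanning
closed trails, whatever its order.
\end{abstract}

\noindent{\bf Keywords:} arc-disjoint subdigraphs; in-branchings; out-branchings; Eulerian
digraph; spanning closed trail; arc-connectivity

\section{Introduction}\label{sec:intro}

We use the notation of \cite{BJG}; further definitions are collected in
Section~\ref{sec:prelim}. Digraphs are finite, have at least two vertices and no loops, and
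may have parallel arcs. An {\bf out-tree} with root $r$ is an oriented tree in which $r$ can
reach every vertex, and an {\bf out-branching} of $D$ is an out-tree which spans $D$.
Reversing all arcs gives {\bf in-trees} and {\bf in-branchings}. A digraph is
{\bf $k$-arc-strong} if at least $k$ arcs enter every non-empty proper set of vertices, and
{\bf strong} if it is $1$-arc-strong. It is {\bf Eulerian} if $d^+(x)=d^-(x)$ for every
vertex $x$. Thus the strong Eulerian spanning subdigraphs of $D$ are exactly its
{\bf spanning closed trails}. A {\bf decomposition} of $D$ is a family of spanning
subdigraphs whose arc sets partition $A(D)$.

Branchings of a single type are well understood.

\begin{thm}[Edmonds \cite{Edmonds}]
A digraph has $k$ arc-disjoint out-branchings rooted at $r$ if and only if
$d^-(X)\ge k$ for every non-empty set $X$ of vertices with $r\notin X$.
\end{thm}

When both types are asked for, it is NP-complete even to decide whether there is one of each
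(Thomassen, see \cite{BJ91}). Exact answers are known in special classes. In particular
Bang-Jensen \cite{BJ91} settled the case of tournaments, and Bang-Jensen and Wang \cite{BJW}
characterized the semicomplete digraphs with an arc-disjoint out-branching and in-branching
with prescribed roots. Much of this work was motivated by the following two conjectures.

\begin{conj}[Thomassen \cite{Thomassen}]\label{conj:T}
For each $k$ there is an integer $K(k)$ such that every $K(k)$-arc-strong digraph has an
out-branching, with any prescribed root, whose deletion leaves a $k$-arc-strong digraph.
\end{conj}

\begin{conj}[Bang-Jensen and Yeo \cite{BJY}]\label{conj:BJY}
Every digraph of sufficiently large arc-connectivity decomposes into two strong digraphs.
\end{conj}

Both were recently derived from one theorem.

\begin{thm}[Bang-Jensen, Jian, Lu and Wang \cite{BJLW}]\label{thm:BJLW}
Every $(p+q+\max\{p,q\})$-arc-strong digraph has $p$ out-branchings and $q$ in-branchings,
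with arbitrary prescribed roots, which are pairwise arc-disjoint.
\end{thm}

A strong subdigraph is obtained from Theorem~\ref{thm:BJLW} as the union of two branchings.
This gives $K(k)\le 3k+2$, and it shows that every $6k$-arc-strong digraph decomposes into
two $k$-arc-strong digraphs. For Eulerian digraphs one would like more, namely parts which
are again Eulerian. In undirected graphs this is achieved by correcting parities with a spare
spanning tree, as in Jaeger's theorem \cite{Jaeger} that $4$-edge-connected graphs have
spanning closed trails. In a digraph the differences $d^+(x)-d^-(x)$ must be corrected
exactly, and a spare branching cannot do that. Indeed, finding many arc-disjoint spanning
closed trails is an integral form of rounding the Held--Karp relaxation of the asymmetric
travelling salesman problem. The constant bounds on the integrality ratio of that relaxation
\cite{STV,TV} give only fractional packings.

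We show that the correction can be had without any additional connectivity. For a set $F$ of
arcs and a vertex $x$, let $\ex_F(x)=d_F^+(x)-d_F^-(x)$ be the {\bf excess} of $F$ at $x$.

\begin{thm}\label{thm:main}
Let $p,q\ge1$, let $D=(V,A)$ be a $(p+q+\max\{p,q\})$-arc-strong digraph and let
$u_1,\ldots,u_p,v_1,\ldots,v_q\in V$ be arbitrary, not necessarily distinct. Then $A$ has a
partition into two sets $R,B$ such that
\begin{itemize}
\item[(i)] $R$ contains $p$ arc-disjoint out-branchings rooted at $u_1,\ldots,u_p$;
\item[(ii)] $B$ contains $q$ arc-disjoint in-branchings rooted at $v_1,\ldots,v_q$;
\item[(iii)] $|\ex_R(x)-\ex_B(x)|\le1$ for every $x\in V$.
\end{itemize}
\end{thm}

In an Eulerian digraph, (iii) forces both parts to be Eulerian. One branching then does the
work of two.

\begin{thm}\label{thm:euler}
Every $(p+q+\max\{p,q\})$-arc-strong Eulerian digraph decomposes into a $p$-arc-strong
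Eulerian digraph and a $q$-arc-strong Eulerian digraph. In particular, every
$3k$-arc-strong Eulerian digraph decomposes into two $k$-arc-strong Eulerian digraphs.
\end{thm}

\begin{thm}\label{thm:trails}
Every $3^{\lceil\log_2k\rceil}$-arc-strong Eulerian digraph decomposes into $k$ spanning
closed trails. Hence arc-connectivity $3k^{\log_23}$ suffices.
\end{thm}

For Eulerian digraphs, Theorem~\ref{thm:euler} lowers the bound in Conjecture~\ref{conj:T}
to $2k+1$ and gives the optimal constant $3$ in Conjecture~\ref{conj:BJY}. I know of no
earlier explicit bound, independent of the order, for the decomposition in
Theorem~\ref{thm:trails}.

These results fall short of the natural targets in two ways. The constant in
Conjecture~\ref{conj:BJY} is not determined here for digraphs which are not Eulerian.
Moreover the bound in Theorem~\ref{thm:trails} is not linear, whereas the lower bound
obtained below is $2k-1$.

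The proof relies on a path-deletion lemma of \cite{BJLW}, and the two cut functions which we
maintain also come from that paper. The additional idea is to choose the successive paths so
that they fit together into maximal trails of the underlying graph. Along these trails the
arcs of the in-branchings are traversed forwards and those of the out-branchings backwards.

\medskip
\noindent{\bf Organization.} Section~\ref{sec:prelim} contains notation and the results that
we quote. In Section~\ref{sec:extend} we show how to extend a family of in- and out-trees
from the current end of a trail. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. Section~\ref{sec:euler} contains the proofs of
Theorems~\ref{thm:euler} and~\ref{thm:trails}, some consequences and the lower bounds.

\section{Further terminology and preliminaries}\label{sec:prelim}

Throughout, $X$ and $Y$ denote non-empty sets of vertices. We write $[y\in X]$ for the number
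which is $1$ if $y\in X$ and $0$ otherwise. For a non-empty set $W\subseteq V$ put
\[
\chi_W(X)=\begin{cases}1&\text{if }X\cap W=\emptyset,\\0&\text{otherwise.}\end{cases}
\]
A function $h$ on the non-empty subsets of $V$ is {\bf admissible} if it is a sum of
functions $\chi_W$, repetitions allowed. Such a function is non-negative, integer-valued and
non-increasing under inclusion, and $h(V)=0$. It is also intersecting supermodular:
\begin{equation}\label{eq:super}
h(X)+h(Y)\le h(X\cap Y)+h(X\cup Y)\qquad\text{whenever }X\cap Y\ne\emptyset.
\end{equation}
To see \eqref{eq:super} for $\chi_W$, note that $X\cap Y$ misses $W$ if one of $X,Y$ does,
and that $X\cup Y$ misses $W$ if both do.

Paths are directed. A {\bf $(y,W)$-path} starts at $y$ and meets $W$ precisely in its last
vertex. A {\bf $(W,y)$-path} ends at $y$ and meets $W$ precisely in its first vertex. A
vertex is {\bf isolated} if no arc is incident with it, and {\bf odd} if an odd number of
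arcs are incident with it.

Part (a) of the next lemma is Lemma~3.5 of \cite{BJLW}, with the set $U$ of that lemma equal
to $V$ and with $h,g$ admissible. Part (b) is part (a) applied to the converse digraph, with
$h$ and $g$ interchanged. An earlier result of this kind is Mader's theorem \cite{Mader} on
deleting a path from a $k$-arc-strong digraph.

\begin{lem}[\cite{BJLW}]\label{lem:path}
Let $G$ be a digraph on $V$, let $y\in V$ and $\emptyset\ne W\subseteq V$, and let $h,g$ be
admissible.
\begin{itemize}
\item[(a)] Suppose that $d_G^-(X)\ge h(X)+\chi_W(X)-[y\in X]$ and
$d_G^+(X)\ge g(X)+\chi_W(X)$ for all $X$. Then $G$ has a $(y,W)$-path $P$, with last vertex
$z$, such that for all $X$
\[
d^-_{G-A(P)}(X)\ge h(X)-[z\in X],\qquad d^+_{G-A(P)}(X)\ge g(X).
\]
\item[(b)] Suppose that $d_G^-(X)\ge h(X)+\chi_W(X)$ and
$d_G^+(X)\ge g(X)+\chi_W(X)-[y\in X]$ for all $X$. Then $G$ has a $(W,y)$-path $P$, with
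first vertex $z$, such that for all $X$
\[
d^-_{G-A(P)}(X)\ge h(X),\qquad d^+_{G-A(P)}(X)\ge g(X)-[z\in X].
\]
\end{itemize}
\end{lem}

\begin{lem}\label{lem:balanced}
An Eulerian digraph which has $p$ arc-disjoint out-branchings with a common root, or $p$
arc-disjoint in-branchings with a common root, is $p$-arc-strong.
\end{lem}

\begin{proof}
For every proper subset $X$ we have $d^-(X)=d^+(X)=d^-(V-X)=d^+(V-X)$. One of $X$ and $V-X$
avoids the root. Every out-branching enters that set and every in-branching leaves it.
\end{proof}

The following splitting theorem is needed only for Corollary~\ref{cor:steiner}.

\begin{thm}[Frank \cite{Frank}, Jackson \cite{Jackson}]\label{thm:split}
Let $s$ be a vertex of an Eulerian digraph. The arcs at $s$ can be arranged in pairs $as,sb$
with the following property. If each pair is replaced by an arc $ab$, and $s$ and all loops
are deleted, then the maximum number of arc-disjoint $(x,y)$-paths is unchanged for all
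distinct $x,y\ne s$.
\end{thm}

\section{Extending in- and out-trees from the end of a trail}\label{sec:extend}

Fix $D=(V,A)$ and the roots $u_1,\ldots,u_p,v_1,\ldots,v_q$.

\begin{definition}
A {\bf state} consists of
\begin{itemize}
\item disjoint sets $R,B\subseteq A$, whose arcs are called {\bf red} and {\bf blue};
\item arc-disjoint red out-trees rooted at $u_1,\ldots,u_p$, with vertex sets
$O_1,\ldots,O_p$;
\item arc-disjoint blue in-trees rooted at $v_1,\ldots,v_q$, with vertex sets
$I_1,\ldots,I_q$.
\end{itemize}
A coloured arc need not belong to a tree. Let $G=D-(R\cup B)$ be the spanning subdigraph of
uncoloured arcs, and put
\[
h=2\sum_{i=1}^p\chi_{O_i}+\sum_{j=1}^q\chi_{I_j},\qquad
g=\sum_{i=1}^p\chi_{O_i}+2\sum_{j=1}^q\chi_{I_j}.
\]
The state is {\bf feasible at} a vertex $y$ if at least one of the following holds:
\begin{align}
d_G^-(X)&\ge h(X)-[y\in X]&&\text{and}&d_G^+(X)&\ge g(X)&&\text{for all }X;\label{eq:in}\\
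d_G^-(X)&\ge h(X)&&\text{and}&d_G^+(X)&\ge g(X)-[y\in X]&&\text{for all }X.\label{eq:out}
\end{align}
A vertex is {\bf finished} if it lies in all $p+q$ trees.
\end{definition}

Reversing all arcs and interchanging the two colours, and with them $p$ and $q$, turns
\eqref{eq:in} into \eqref{eq:out}. The statements of the next two lemmas are invariant under
this operation, so in their proofs we may assume that \eqref{eq:in} holds.

\begin{lem}\label{lem:finished}
Suppose that a state is feasible at $y$.
\begin{itemize}
\item[(a)] If $y$ is isolated in $G$, then $y$ is finished.
\item[(b)] If $y$ is finished, then $d_G^-(X)\ge h(X)$ and $d_G^+(X)\ge g(X)$ for all $X$. In
particular the state is feasible at every vertex.
\end{itemize}
\end{lem}

\begin{proof}
Assume \eqref{eq:in}. If $y$ is isolated, then $g(\{y\})\le d_G^+(y)=0$, which proves (a). If
$y$ is finished, then $h(X)=0$ whenever $y\in X$. So the term $[y\in X]$ can be dropped from
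\eqref{eq:in}, which proves (b).
\end{proof}

The next lemma is the main step. It says that, as long as an uncoloured arc is incident with
$y$, we can move on from $y$ itself, and that the colour of the move is determined by its
direction.

\begin{lem}\label{lem:step}
Suppose that a state is feasible at $y$ and that $y$ is not isolated in $G$. Then there is a
vertex $z\ne y$ such that a state which is feasible at $z$ can be obtained by one of the
following two moves:
\begin{itemize}
\item[(B)] colour a $(y,z)$-path of $G$ blue, and possibly add it to one of the in-trees;
\item[(R)] colour a $(z,y)$-path of $G$ red, and possibly add it to one of the out-trees.
\end{itemize}
\end{lem}

\begin{proof}
Assume \eqref{eq:in}. We write $G',h',g'$ for the digraph and the functions of the new state.

\medskip
\noindent{\bf Case 1: $y\notin I_j$ for some $j$.}
Put $W=I_j$, $h_0=h-\chi_W$ and $g_0=g-2\chi_W$. These two functions are admissible, and
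\eqref{eq:in} gives
\[
d_G^-(X)\ge h_0(X)+\chi_W(X)-[y\in X],\qquad d_G^+(X)\ge g_0(X)+\chi_W(X)
\]
for all $X$. Let $P$ be the $(y,W)$-path given by Lemma~\ref{lem:path}(a) for $h_0,g_0$, and
let $z$ be its last vertex. Then $z\ne y$. Colour $P$ blue and add it to the $j$-th in-tree.
The result is an in-tree with the same root and with vertex set $W'=W\cup V(P)$. Hence
$h'=h_0+\chi_{W'}$ and $g'=g_0+2\chi_{W'}$.

If $X$ meets $W'$, then $h'(X)=h_0(X)$ and $g'(X)=g_0(X)$, so Lemma~\ref{lem:path}(a) gives
$d_{G'}^-(X)\ge h'(X)-[z\in X]$ and $d_{G'}^+(X)\ge g'(X)$. If $X$ misses $W'$, then
$y\notin X$ and no arc of $P$ enters or leaves $X$. In that case
\begin{equation}\label{eq:untouched}
d_{G'}^-(X)=d_G^-(X)\ge h(X)=h'(X),\qquad d_{G'}^+(X)=d_G^+(X)\ge g(X)=g'(X).
\end{equation}
So the new state satisfies \eqref{eq:in} with $z$ in place of $y$.

\medskip
\noindent{\bf Case 2: $y$ lies in every in-tree, but $y$ is not finished.}
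Call $X$ {\bf deficient} if $d_G^-(X)=h(X)-1$. Every deficient set contains $y$. We claim
that
\begin{equation}\label{eq:choice}
\text{some }O_i\text{ avoids }y\text{ and is disjoint from every deficient set.}
\end{equation}
If no set is deficient, this holds because $y$ is not finished. Otherwise let $X$ and $Y$ be
deficient. As $y\in X\cap Y$, the submodularity of $d_G^-$ together with \eqref{eq:in} and
\eqref{eq:super} yields
\begin{align*}
d_G^-(X\cup Y)&\le d_G^-(X)+d_G^-(Y)-d_G^-(X\cap Y)\\
&\le h(X)+h(Y)-2-\bigl(h(X\cap Y)-1\bigr)\ \le\ h(X\cup Y)-1.
\end{align*}
By \eqref{eq:in} equality holds, so $X\cup Y$ is deficient. Therefore the union $Z$ of all
deficient sets is deficient, and $h(Z)=d_G^-(Z)+1>0$. This means that $Z$ misses one of the
trees. Since $Z$ contains $y$, it meets every in-tree, so it misses some $O_i$. This proves
\eqref{eq:choice}.

Take $i$ as in \eqref{eq:choice} and put $W=O_i$, $h_0=h-2\chi_W$ and $g_0=g-\chi_W$. Again
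these functions are admissible. If $X$ is deficient, then $\chi_W(X)=1$ and
\[
d_G^-(X)=h(X)-1=h_0(X)+\chi_W(X).
\]
If $X$ is not deficient, then $d_G^-(X)\ge h(X)\ge h_0(X)+\chi_W(X)$. Moreover
$d_G^+(X)\ge g(X)=g_0(X)+\chi_W(X)$ for all $X$. So Lemma~\ref{lem:path}(b) applies to
$h_0,g_0$ and gives a $(W,y)$-path $P$. Its first vertex $z$ lies in $W$, and hence $z\ne y$.
Colour $P$ red and add it to the $i$-th out-tree. The result is an out-tree with vertex set
$W'=W\cup V(P)$, and $h'=h_0+2\chi_{W'}$, $g'=g_0+\chi_{W'}$.

If $X$ meets $W'$, then Lemma~\ref{lem:path}(b) gives $d_{G'}^-(X)\ge h'(X)$ and
$d_{G'}^+(X)\ge g'(X)-[z\in X]$. If $X$ misses $W'$, then \eqref{eq:untouched} holds for the
same reason as before. So the new state satisfies \eqref{eq:out} with $z$ in place of $y$.

\medskip
\noindent{\bf Case 3: $y$ is finished.}
By Lemma~\ref{lem:finished}(b) we have $d_G^-\ge h$ and $d_G^+\ge g$. Let $e$ be an arc of
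$G$ incident with $y$ and let $z$ be its other end. Colour $e$ blue if $e=yz$ and red if
$e=zy$. The trees are left as they are, so $h'=h$ and $g'=g$.

If $y\in X$, then $h(X)=g(X)=0$ and there is nothing to check. Suppose that $y\notin X$. If
$e=yz$, then $e$ does not leave $X$, and it enters $X$ only if $z\in X$. Thus \eqref{eq:in}
holds with $z$ in place of $y$. If $e=zy$, then $e$ does not enter $X$, and it leaves $X$
only if $z\in X$. Thus \eqref{eq:out} holds with $z$ in place of $y$.
\end{proof}

\section{Balanced arc-disjoint in- and out-branchings}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with the state in which no arc is coloured and each tree consists of its root. Then
$h(V)=g(V)=0$, and for every proper subset $X$ we have
\[
h(X)\le 2p+q\le d_D^-(X),\qquad g(X)\le p+2q\le d_D^+(X).
\]
So this state is feasible at every vertex.

Suppose that the current state is feasible at every vertex and that $G$ still has an arc. We
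perform a {\bf run}. Let $s$ be an odd vertex of $G$ if there is one, and otherwise any
vertex which is not isolated in $G$. Apply Lemma~\ref{lem:step} with $y=s$, then with $y$
equal to the vertex $z$ just obtained, and so on. Every move colours at least one arc, so we
eventually arrive at a vertex $t$ which is isolated in the digraph of uncoloured arcs. The
run ends there. By Lemma~\ref{lem:finished}, the resulting state is again feasible at every
vertex.

We perform runs until all arcs are coloured. In the final state every vertex is isolated in
$G$, and so every vertex is finished by Lemma~\ref{lem:finished}(a). Hence the trees are
branchings of $D$, which proves (i) and (ii).

To prove (iii), consider the function $\varphi=\ex_B-\ex_R$, which is initially zero. A blue
$(y,z)$-path raises $\varphi(y)$ by one, lowers $\varphi(z)$ by one and changes no other
value. A red $(z,y)$-path has exactly the same effect. Therefore a run from $s$ to $t$ leaves
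$\varphi$ unchanged if $s=t$. If $s\ne t$, it raises $\varphi(s)$ by one, lowers $\varphi(t)$
by one and changes no other value. It thus suffices to show that each vertex is an end of at
most one run with distinct ends.

The arcs coloured in a run form a trail from $s$ to $t$ in the underlying multigraph of $G$,
where $G$ is taken at the start of the run. This trail uses every edge at $t$. If $s\ne t$,
then $t$ is odd in $G$. By the choice of $s$, the vertex $s$ is then odd as well, and after
the run neither of them is odd. No run changes the parity of a vertex other than its two
distinct ends. So a vertex which is not odd never becomes odd, and neither $s$ nor $t$ is an
end of a later run with distinct ends. This proves (iii).
\end{proof}

\section{Decompositions of Eulerian digraphs}\label{sec:euler}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Apply Theorem~\ref{thm:main} with all $p+q$ roots equal. For every vertex $x$ we have
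$\ex_R(x)+\ex_B(x)=\ex_A(x)=0$, so (iii) says that $|2\ex_R(x)|\le1$. Hence
$\ex_R(x)=\ex_B(x)=0$, and both $(V,R)$ and $(V,B)$ are Eulerian. By
Lemma~\ref{lem:balanced} they are $p$-arc-strong and $q$-arc-strong, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trails}]
We show by induction on $m\ge0$ that every $3^m$-arc-strong Eulerian digraph decomposes into
$2^m$ spanning closed trails. For $m=0$ this is Euler's theorem. For $m\ge1$,
Theorem~\ref{thm:euler} gives a decomposition into two $3^{m-1}$-arc-strong Eulerian
digraphs, and the induction hypothesis applies to each of them.

Now take $m=\lceil\log_2k\rceil$. The union of arc-disjoint spanning closed trails is strong
and Eulerian, so it is a spanning closed trail. We can therefore merge trails until exactly
$k$ remain. Finally, $3^m<3^{1+\log_2k}=3k^{\log_23}$.
\end{proof}

The case $p=1$ of Theorem~\ref{thm:euler} is a strong form of Conjecture~\ref{conj:T} for
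Eulerian digraphs. The deleted subdigraph is a whole spanning closed trail, so it contains an
out-branching and an in-branching with every root.

\begin{coro}\label{cor:thomassen}
For $k\ge1$, every $(2k+1)$-arc-strong Eulerian digraph has a spanning closed trail whose
deletion leaves a $k$-arc-strong digraph.
\end{coro}

It is enough to assume connectivity between the vertices which are to be visited.

\begin{coro}\label{cor:steiner}
Let $T$ be a set of at least two vertices of an Eulerian digraph $D$. Suppose that there are
$3^{\lceil\log_2k\rceil}$ arc-disjoint $(x,y)$-paths for all distinct $x,y\in T$. Then $D$
has $k$ arc-disjoint closed trails, each of which visits every vertex of $T$.
\end{coro}

\begin{proof}
Remove the vertices outside $T$ one at a time by Theorem~\ref{thm:split}. This gives a
$3^{\lceil\log_2k\rceil}$-arc-strong Eulerian digraph on $T$ whose arcs represent pairwise
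arc-disjoint trails of $D$. Apply Theorem~\ref{thm:trails} to it, and replace each arc by the
trail which it represents.
\end{proof}

A {\bf Held--Karp point} of a digraph is a vector $x\in\mathbb R_{\ge0}^A$ which is a
circulation and has total value at least $1$ on the arcs entering any non-empty proper set of
vertices. A {\bf tour} is a spanning closed walk.

\begin{coro}\label{cor:atsp}
Let $c\in\mathbb R_{\ge0}^A$, and let $x$ be a Held--Karp point such that $\lambda x$ is
integral for some integer $\lambda\ge3^m$. Then there is a tour of cost at most
$\lambda2^{-m}\,c\cdot x$. In particular, there is a tour of cost at most
$\frac32\,c\cdot x$ if $3x$ is integral, and one of cost at most $2\,c\cdot x$ if $4x$ is
integral.
\end{coro}

\begin{proof}
Take $\lambda x_e$ copies of each arc $e$. The resulting digraph is Eulerian and
$\lambda$-arc-strong, and its total cost is $\lambda\,c\cdot x$. Decompose it into $2^m$
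spanning closed trails and take the cheapest one.
\end{proof}

We end with lower bounds. Proposition~3.2 of \cite{BJLW} gives, for all $p,q\ge1$, a
$(p+q)$-regular $(p+q)$-arc-strong digraph which does not contain $p$ out-branchings and $q$
in-branchings that are pairwise arc-disjoint. This digraph is Eulerian. By Edmonds' theorem
it cannot be decomposed into a $p$-arc-strong and a $q$-arc-strong digraph. Thus
Theorems~\ref{thm:main} and~\ref{thm:euler} need arc-connectivity at least $p+q+1$, and both
are best possible when $p=q=1$.

Let $f(k)$ be the least integer such that every $f(k)$-arc-strong Eulerian digraph decomposes
into $k$ spanning closed trails.

\begin{prop}
For every $k\ge2$ we have $2k-1\le f(k)\le3^{\lceil\log_2k\rceil}$. In particular $f(2)=3$.
\end{prop}

\begin{proof}
The upper bound is Theorem~\ref{thm:trails}. For the lower bound we use the half-integral
examples of Charikar, Goemans and Karloff \cite{CGK}, whose integrality ratio tends to $2$.
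They give a $2$-arc-strong Eulerian digraph with non-negative arc costs, of total cost $C>0$,
in which every tour costs more than $(1-1/k)C$. Replace each arc by $k-1$ parallel copies.
The new digraph is Eulerian and $(2k-2)$-arc-strong, and its total cost is $(k-1)C$. Any $k$
arc-disjoint spanning closed trails in it would together cost more than $(k-1)C$, which is
impossible.
\end{proof}

\begin{problem}
Is $f(k)$ linear in $k$? Is it true that $f(k)=2k-1$?
\end{problem}

By the argument of Corollary~\ref{cor:atsp}, a positive answer to the second question would
show that the integrality ratio of the Held--Karp relaxation for the asymmetric travelling
salesman problem is exactly $2$.

\end{document}
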